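\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\mn}{\mathbf{m}\times\mathbf{n}}

\title{A short proof of the non-Schur positivity of products of two chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Stanley asked in 1998 whether every distributive lattice has a Schur positive incomparability graph. Li, Qiu, Yang and Zhang showed that this fails even for nice lattices: the product of chains $\mathbf{(n+k)}\times\mathbf{n}$ is not Schur positive for $k\geq5$ and $n\geq(k+2)/2$. We give a short proof of their theorem. Deleting chains in all possible ways preserves Schur positivity, and for every $k\geq 5$ suitable deletions lead to a multiple of the same symmetric function of degree $6$. One coefficient of this function settles all cases. The proof needs only $n\geq3$, so it also covers the range $k\geq5$, $n\geq3$ conjectured by those authors.

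\noindent\textbf{AMS Classification 2020:} 05E05, 06A07

\section{Introduction}

The purpose of this paper is to give a short proof that many products of two chains are not Schur positive. The proof simplifies a theorem of Li, Qiu, Yang and Zhang \cite{LQYZ} and removes its upper bound on the difference of the two chain sizes.

We begin with some background. A \emph{proper coloring} of a finite poset $P$ is a map $\kappa\colon P\to\{1,2,\ldots\}$ whose color classes are chains. Stanley's chromatic symmetric function \cite{Sta95} of the incomparability graph of $P$ is
\[
X_P=\sum_{\kappa\text{ proper}}\ \prod_{v\in P}x_{\kappa(v)}.
\]
We call $P$ \emph{Schur positive} if $X_P$ is a nonnegative combination of Schur functions. We call $P$ \emph{nice} if the types of its partitions into chains are closed downward in dominance order. A conjecture of Griggs \cite{Griggs} says that boolean algebras are nice. Stanley \cite{Sta98} proved that Schur positive posets are nice, and asked whether all distributive lattices are Schur positive.

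Li, Qiu, Yang and Zhang gave two families of counterexamples. The lattices in the first family are not nice; their proof of this takes a few lines, and we recall it in Remark \ref{rem-nice}. Most of their paper concerns the second family, products of two chains, which are nice by a theorem of Lonc and Elzobi \cite{LE99}. Write $\mathbf{n}$ for the chain $1<2<\cdots<n$.

\begin{theorem}[{\cite[Theorem 4.1]{LQYZ}}]\label{thm-LQYZ}
If $k\geq5$ and $n\geq(k+2)/2$, then $\mathbf{(n+k)}\times\mathbf{n}$ is not Schur positive.
\end{theorem}

Their proof, the only earlier one we know, expresses a Schur coefficient through special rim hook tabloids by a formula of Wang and Wang \cite{WW20}. It derives a multiple sum counting chain partitions, evaluates this sum for six tabloids as a function of $n$ and $k$, and treats $k=5$, $k=6$ and $k\geq7$ separately. They conjectured that $n\geq3$ suffices, and also that $\mathbf{m}\times\mathbf{2}$ is not Schur positive for $m\geq8$ \cite[Conjecture 5.1]{LQYZ}.\footnote{The latter case is printed as ``$n\geq2$, $m\geq8$''. We read it as $n=2$, since the literal statement conflicts with \cite[Conjecture 5.2]{LQYZ}, as observed in \cite{WZ}.} Wang and Zhang \cite{WZ} settled $n=2$ and $n=3$ by further tabloid computations, and listed the range $n\geq4$, $k\geq2n-1$ as open.

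From \cite{LQYZ} we take the idea of removing $n-1$ longest possible chains, together with the description of what remains. We prove this description again in Proposition \ref{prop-long}. The new step is to continue by deleting single elements. By Lemma \ref{lem-single}, this lowers $k$ at the cost of a positive factor. Only the smallest case $k=5$ of their computation is then needed, and the tabloids, the multiple sum, the case distinction and the final inequality all disappear.

Section \ref{sec-pre} recalls the two textbook facts on Schur functions that we use. Section \ref{sec-main} proves Theorem \ref{thm-LQYZ} for all $n\geq3$. Section \ref{sec-more} gives some supplements, and Section \ref{sec-open} states what is left open.

\section{Preliminaries}\label{sec-pre}

In this section we fix notation for products of chains and for symmetric functions. For the latter, see \cite[Chapter 7]{EC2}.

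\subsection{Products of two chains}

Let $m\geq n\geq2$ and $[n]=\{1,\ldots,n\}$. The distributive lattice $\mn$ is the set $[m]\times[n]$, ordered componentwise. We call $j$ the \emph{height} of $(i,j)$. The \emph{levels} are the antichains
\[
L_t=\{(i,j): i+j-1=t\},\qquad |L_t|=\min(t,\,n,\,m+n-t),\qquad 1\leq t\leq m+n-1.
\]
Two elements of consecutive levels are comparable exactly when the height rises by $0$ or $1$ from the lower level to the upper one.

\subsection{Schur functions and deletion of chains}

For a symmetric function $f$, define $D_af$ by
\[
f(z,x_1,x_2,\ldots)=\sum_{a\geq0}z^a\,(D_af)(x_1,x_2,\ldots).
\]
This is the classical skewing operator $h_a^{\perp}$; see Hwang \cite{Hwang} for another use of skewing in the study of colorings. The branching rule \cite[Section 7.15]{EC2} states that $D_as_\lambda$ is the sum of all $s_\mu$ such that $\lambda/\mu$ is a horizontal strip of size $a$. Hence \emph{$D_a$ preserves Schur positivity}. Sorting the proper colorings of $P$ by their first color class gives
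\begin{equation}\label{eq-delete}
D_aX_P=\sum_{C}X_{P\setminus C},
\end{equation}
where $C$ runs over the $a$-element chains of $P$.

The coefficient of $s_\lambda$ in $f$ is $[s_\lambda]f=\langle f,s_\lambda\rangle$, and the coefficient of $x_1^{a}x_2^{b}\cdots$ in $f$ is $\langle f,h_ah_b\cdots\rangle$. So the Jacobi--Trudi identity $s_\lambda=\det(h_{\lambda_i-i+j})$ \cite[Theorem 7.16.1]{EC2} expresses Schur coefficients through monomial coefficients. The case we need is
\begin{equation}\label{eq-JT}
s_{222}=h_2^3-2h_3h_2h_1+h_4h_1^2+h_3^2-h_4h_2.
\end{equation}

\section{Products of two chains which are not Schur positive}\label{sec-main}

The hypotheses of Theorem \ref{thm-LQYZ} force $n\geq4$, so it is a special case of the following result.

\begin{theorem}\label{thm-main}
If $n\geq3$ and $m\geq n+5$, then $\mn$ is not Schur positive.
\end{theorem}

We first describe the plan. Fix $n\geq2$. For a sequence $\gamma=(\gamma_1,\ldots,\gamma_n)$ of nonnegative integers, let $R_\gamma$ be the disjoint union of $n$ chains of sizes $\gamma_1,\ldots,\gamma_n$. We call these possibly empty chains its \emph{components}; elements of different components are incomparable. Put
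\[
F_d=\sum_{\gamma_1+\cdots+\gamma_n=d}X_{R_\gamma}.
\]
Up to positive factors, deleting long chains turns $X_{\mn}$ into $F_{m-n+1}$, and deleting one element turns $F_d$ into $F_{d-1}$. It will then be enough to find a negative coefficient in $F_6$.

\begin{proposition}\label{prop-long}
Let $m\geq n\geq2$, $d=m-n+1$ and $\delta_r=m+n+1-2r$. Then
\[
D_{\delta_{n-1}}\cdots D_{\delta_1}X_{\mn}=(n-1)!\,F_d.
\]
\end{proposition}

\begin{proof}
By \eqref{eq-delete}, the left side is the sum of $X_R$ over all tuples $(C_1,\ldots,C_{n-1})$ of disjoint chains with $|C_r|=\delta_r$, where $R$ is the complement of their union. There are $\delta_r$ levels with at least $r$ elements. By induction on $r$, the chain $C_r$ meets exactly these levels: the smaller levels are used up by $C_1,\ldots,C_{r-1}$, and a chain meets each level at most once.

Label the elements of $C_r$ by $r$ and those of $R$ by $n$, as in Figure \ref{fig}. Each level $L_t$, read by increasing height, becomes a permutation of $1,\ldots,|L_t|$. Our tuples correspond exactly to the labelings of this kind that satisfy
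\begin{equation}\label{eq-rise}
\text{each label $r<n$ that occurs in two consecutive levels rises in height by $0$ or $1$.}
\end{equation}
Under \eqref{eq-rise}, two labels less than $n$ cannot change their relative order from one level to the next. Hence a single permutation $\sigma$ of $[n-1]$ gives their order in every level. The labeling is determined by $\sigma$ and the heights $j_1,\ldots,j_d$ of the label $n$ in $L_n,\ldots,L_m$.

Conversely, take any $\sigma$ and any $j_1,\ldots,j_d\in[n]$, and test \eqref{eq-rise} on the labeling they define. In $L_1,\ldots,L_n$, heights are positions in the word, and each word arises from the previous one by inserting a letter. So \eqref{eq-rise} holds there. It holds in $L_m,\ldots,L_{m+n-1}$ by the symmetry $(i,j)\mapsto(m+1-i,n+1-j)$. In $L_{n+s-1}$, where $1\leq s\leq d$, the $a$-th letter of $\sigma$ has height $a$ if $a<j_s$ and height $a+1$ otherwise. So \eqref{eq-rise} fails exactly when $j_s\leq a<j_{s+1}$ for some $a$ and $s$. That is, it holds if and only if $j_1\geq\cdots\geq j_d$.

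In that case, along the elements $(n+s-j_s,\,j_s)$ of $R$, the first coordinate strictly increases and the height weakly decreases. Two of them are therefore comparable exactly when their heights agree. Thus $R\cong R_\gamma$ with $\gamma_j=|\{s:j_s=j\}|$. Every $\gamma$ with sum $d$ comes from exactly one weakly decreasing sequence, and there are $(n-1)!$ choices of $\sigma$.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{c|cccccc}
j=3&\boxed{3}&1&1&1&1&1\\
j=2&1&1&\boxed{3}&\boxed{3}&2&2\\
j=1&1&2&2&2&2&\boxed{3}
\end{array}
\]
\caption{The labeling of $\mathbf{6}\times\mathbf{3}$ with $\sigma=21$ and $(j_1,\ldots,j_4)=(3,2,2,1)$. The levels read $1$, $21$, $213$, $231$, $231$, $321$, $21$, $1$. The boxed elements form $R\cong R_{(1,2,1)}$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem-single}
For $d\geq1$ we have $D_1F_d=(n+d-1)F_{d-1}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq-delete}. For each $j\in[n]$, a given $R_\beta$ with $d-1$ elements is obtained in $\beta_j+1$ ways by deleting an element from the $j$-th component of some $R_\gamma$. These numbers add up to $n+d-1$.
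\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\mn$ is Schur positive. Then so is $F_{m-n+1}$, by Proposition \ref{prop-long}. Since $m-n+1\geq6$, so is $F_6$, by Lemma \ref{lem-single}.

For positive integers $a,b,\ldots$, let $N(a,b,\ldots)$ be the coefficient of $x_1^ax_2^b\cdots$ in $F_{a+b+\cdots}$. To count the colorings, first choose the component containing each color. This determines $\gamma$. The colors within each component can then be arranged freely. Sorting by which colors share a component, we get
\begin{align*}
N(a,b)&=n(n-1)+n\tbinom{a+b}{a},\\
N(a,b,c)&=n(n-1)(n-2)+n(n-1)\Bigl[\tbinom{a+b}{a}+\tbinom{a+c}{a}+\tbinom{b+c}{b}\Bigr]+n\tbinom{a+b+c}{a,\,b,\,c}.
\end{align*}
By \eqref{eq-JT},
\begin{align*}
[s_{222}]F_6&=N(2,2,2)-2N(3,2,1)+N(4,1,1)+N(3,3)-N(4,2)\\
&=n(n-1)(18-2\cdot17+12+1-1)+n(90-2\cdot60+30+20-15),
\end{align*}
where the terms $n(n-1)(n-2)$ have cancelled. Hence
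\begin{equation}\label{eq-222}
[s_{222}]F_6=n(9-4n).
\end{equation}
This is negative for $n\geq3$, a contradiction.
\end{proof}

\section{Further distributive lattices which are not Schur positive}\label{sec-more}

The proof of Theorem \ref{thm-LQYZ} is now complete. One more coefficient gives the rest of the conjecture of \cite{LQYZ}, the case $n=2$, which was first proved by Wang and Zhang \cite{WZ}.

\begin{theorem}\label{thm-two}
If $m\geq8$, then $\mathbf{m}\times\mathbf{2}$ is not Schur positive.
\end{theorem}

\begin{proof}
Take $n=2$. If the lattice were Schur positive, then so would be $F_7$, as above. Formula \eqref{eq-222} also holds for $n=2$, and $s_{222}$ occurs in $D_1s_{322}$. So we would have
\[
[s_{322}]F_7\leq[s_{222}]D_1F_7=8\,[s_{222}]F_6=16.
\]
But the Jacobi--Trudi identity gives
\begin{align*}
[s_{322}]F_7&=N(3,2,2)-N(3,3,1)-N(4,2,1)+N(5,1,1)+N(4,3)-N(5,2)\\
&=472-336-256+112+72-44=20.\qedhere
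\end{align*}
\end{proof}

Let $\mathbf{p}\oplus P\oplus\mathbf{q}$ be the poset $P$ with a $p$-element chain added below it and a $q$-element chain added above it. The next statement contains \cite[Corollary 4.5]{LQYZ}.

\begin{corollary}
Let $p,q\geq0$. If $n\geq3$ and $m\geq n+5$, or if $n=2$ and $m\geq8$, then $L=\mathbf{p}\oplus(\mn)\oplus\mathbf{q}$ is not Schur positive.
\end{corollary}

\begin{proof}
A chain of $L$ of size $\delta_1+p+q$ consists of all the added elements and a chain of $\mn$ of size $\delta_1$. Hence $D_{\delta_1+p+q}X_L=D_{\delta_1}X_{\mn}$. If $L$ were Schur positive, then so would be $F_{m-n+1}$ by Proposition \ref{prop-long}. The proofs of Theorems \ref{thm-main} and \ref{thm-two} show that it is not.
\end{proof}

\begin{remark}\label{rem-nice}
For completeness we recall the other counterexample family, $B_{3,n}$ with $n\geq6$. The argument is that of \cite[Theorem 3.2]{LQYZ}, and we do not claim to simplify it. Let $Q$ be the distributive lattice $y_1<\cdots<y_n<e,f<g$, with $e$ and $f$ incomparable. Then $B_{3,n}$ is the distributive lattice $Q\times\mathbf{2}$. Write $v$ for $(v,1)$ and $v'$ for $(v,2)$. The chains
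\[
\{y_1,\ldots,y_n,e,g,g'\},\qquad\{y_1',\ldots,y_n',e'\},\qquad\{f,f'\}
\]
form a partition of type $(n+3,n+1,2)$, which dominates $(n,n,6)$. In any partition into three chains, the antichains $\{y_i',e,f\}$ force all the $y_i'$ into one chain. That chain also meets the antichain $\{e',f',g\}$, so it has more than $n$ elements. Hence the type $(n,n,6)$ does not occur, and $B_{3,n}$ is not nice.
\end{remark}

\section{Open problems}\label{sec-open}

Our argument says nothing when $n\leq m\leq n+4$, and Schur positivity can fail in this range. By computer, Wang and Zhang \cite{WZ} decided these cases for $n=2,3$, and found that $\mathbf{7}\times\mathbf{3}$ is not Schur positive. On the other hand, \cite[Conjecture 5.2]{LQYZ} predicts that $\mathbf{n}\times\mathbf{n}$ always is. For products of two chains, this leaves one question.

\begin{problem}
For which $n\geq4$ and $0\leq k\leq4$ is $\mathbf{(n+k)}\times\mathbf{n}$ Schur positive?
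\end{problem}

\begin{thebibliography}{9}

\bibitem{Griggs} J.R. Griggs, Problems on chain partitions, \emph{Discrete Math.} 72 (1988), 157--162.

\bibitem{Hwang} B.-H. Hwang, Noncommutative symmetric functions and skewing operators, arXiv:2305.08132.

\bibitem{LQYZ} G.M.X. Li, D. Qiu, A.L.B. Yang and Z.-X. Zhang, Stanley's conjecture on the Schur positivity of distributive lattices, arXiv:2408.13127.

\bibitem{LE99} Z. Lonc and M. Elzobi, Chain partitions of products of two chains, \emph{J. Combin. Theory Ser. A} 86 (1999), 140--152.

\bibitem{Sta95} R.P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{Sta98} R.P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{EC2} R.P. Stanley, \emph{Enumerative Combinatorics, Vol.\ 2}, Cambridge University Press, 1999.

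\bibitem{WW20} D.G.L. Wang and M.M.Y. Wang, A combinatorial formula for the Schur coefficients of chromatic symmetric functions, \emph{Discrete Appl. Math.} 285 (2020), 621--630.

\bibitem{WZ} D.G.L. Wang and K. Zhang, Exact thresholds for Schur positivity of the lattices $\mathbf{m}\times\mathbf{2}$ and $\mathbf{m}\times\mathbf{3}$, arXiv:2510.03116.

\end{thebibliography}

\end{document}
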